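\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Point sets in $\PG(2,q)$ which have no tangents or few odd secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat two problems on point sets in $\PG(2,q)$, $q$ odd. First, we prove that for $q\geq5$ a nonempty set without tangents, that is, a stopping set of the plane, has at least $6q/5+3$ points. The previous bound, $q+\sqrt{2q}/4+2$, is due to Blokhuis, Seress and Wilbrink (1991). Hence the smallest size exceeds $q$ by a term of exact order $q$. Second, we prove for all odd $q>400$ the conjecture of Balister, Bollob\'as, F\"uredi and Thompson that $q+2$ points have at least $2q-2$ odd secants, and we find the extremal sets. Both proofs delete a simplex code from every shortened code of the set and assemble the remainders into one plane curve. The method also shows that small sets with few tangents are close to conics, and that for even $q$ a set without tangents of size less than $3q/2+3$ is of even type.
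\end{abstract}

\section{Introduction}

A line of $\PG(2,q)$ is a \emph{tangent} of a point set $S$ if it meets $S$ in exactly one point. Sets with few tangents have been studied ever since Segre \cite{Segre55} proved that ovals are conics when $q$ is odd. Sets with no tangent at all are of interest for several reasons. First, they generalize hyperovals, and unlike hyperovals they exist for every $q$. Second, they are the stopping sets of the low-density parity-check code defined by the incidence matrix of the plane. Their least size is therefore the least number of erasures on which iterative decoding can fail \cite{KV}. Third, the support of every word in the dual code of the plane is such a set.

Let $u_q$ be the least size of a nonempty set without tangents in $\PG(2,q)$, where $q$ is a power of the prime $p$. Clearly $u_q\geq q+2$, and hyperovals give equality for even $q$. In 1991, Blokhuis, Seress and Wilbrink \cite{BSW} proved that
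\begin{equation}\label{eq-BSW}
u_q\geq q+\tfrac14\sqrt{2q}+2\qquad (q \text{ odd}).
\end{equation}
In the other direction, the dual codewords of Key, McDonough and Mavron \cite{KMM} give
\begin{equation}\label{eq-KMM}
u_q\leq 2q+1-\frac{q-1}{p-1},
\end{equation}
which is $3(q+1)/2$ for $p=3$. Further constructions and small planes are treated in \cite{BSW,VdV}. For the weights of dual codewords, much stronger lower bounds than (\ref{eq-BSW}) are known \cite{BI}; see \cite{Adr,CLMT} for recent accounts. Their proofs use the entries of the word and do not apply to stopping sets. To our knowledge, (\ref{eq-BSW}) has not been improved for general odd $q$. This leaves the following problem.

\begin{open}\label{open-1}
Determine the order of magnitude of $u_q-q$ for odd $q$.
\end{open}

There is a similar gap for even $q$, once we exclude the sets of \emph{even type}, which meet every line in an even number of points. Blokhuis, Sz\H{o}nyi and Weiner \cite{BSzW} showed that any other set without tangents has at least $q+1+\sqrt{q/6}$ points. Sz\H{o}nyi and Weiner \cite{SzW} later improved the coefficient of $\sqrt q$.

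A second problem asks how close a set of $q+2$ points can come to being a hyperoval when $q$ is odd. An \emph{odd secant} is a line meeting the set in an odd number of points. In 2014, Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} made the following conjecture, in dual form.

\begin{conj}\label{conj-1}
If $q$ is odd, then every set of $q+2$ points in $\PG(2,q)$ has at least $2q-2$ odd secants.
\end{conj}

They obtained a lower bound of about $3q/2$. Csajb\'ok \cite{Cs} raised it to about $8q/5$, and Ball and Csajb\'ok \cite{BC} to $2q-c$ for some constant $c$.

Our approach to both problems resembles a strategy that Shi, Li, Helleseth and Kim \cite{SLHK} used for binary self-orthogonal codes. They show that the codes derived from a putative code must contain simplex blocks. Deleting these blocks preserves self-orthogonality and leaves a code that is too short to exist. In our setting, a set has no tangents exactly when all its shortened codes contain a simplex code. The condition that survives the deletion is a sign rule, and the object that turns out to be too small is a plane curve. We obtain the following results.

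\begin{itemize}
\item[(1)] We prove that $u_q\geq 6q/5+3$ for odd $q\geq5$ (Theorem \ref{thm-odd}), which solves Open Problem \ref{open-1}. For even $q$, a set without tangents that is not of even type has at least $3q/2+3$ points (Theorem \ref{thm-even}).
\item[(2)] For large odd $q$, a set with at most $(6/5-\varepsilon)q$ points and $\tau\leq\varepsilon q^{5/4}/30$ tangents has all but at most $15\tau/q$ of its points on a conic (Theorem \ref{thm-stab}). No assumption is made on collinear subsets.
\item[(3)] We prove Conjecture \ref{conj-1} for $q>400$. Equality holds only for a conic together with an external point (Theorem \ref{thm-BBFT}).
\end{itemize}

Several ingredients are borrowed. The sign rule is Segre's lemma of tangents, in a scaled form like those of \cite{BL,BC}. For arcs, gluing squares of binary forms into a curve is Segre's construction of the envelope \cite{Segre67}. Clearing poles with an auxiliary form and then lowering its degree is in the spirit of \cite{PS,SzW}. The new point is that the gluing extends across lines with three or more points of the set, and that these lines force too many singularities on the curve.

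Section 2 fixes the notation. Section 3 constructs the curve and counts its singularities. Section 4 deals with sets without tangents, Section 5 with sets having few tangents, and Section 6 with odd secants. Section 7 states what remains open.

\section{Preliminaries}

Let $\K$ be the algebraic closure of $\F_q$. A \emph{form} is a homogeneous polynomial over $\K$ in $X=(X_0,X_1,X_2)$, or such a polynomial on a line. A point of $\PG(2,\K)$ is \emph{rational} if it lies in $\PG(2,q)$. Conics are always nonsingular.

Throughout, $S$ is a nonempty point set of $\PG(2,q)$ with
$$|S|=q+2+t,$$
where $t$ may be negative. It has $\tau$ tangents, of which $\tau_P$ pass through $P\in S$. Fix a vector in $\F_q^3$ for each $P\in S$. These vectors are the columns of a generator matrix of the \emph{code of $S$}. Put
$$\ell_P(X)=P\cdot X,\qquad R=\prod_{P\in S}\ell_P .$$
We work in the dual plane, and we also write $\ell_P$ for the line $\ell_P=0$ of $\PG(2,\K)$. For a point $x\in\PG(2,\K)$, let $m_x$ be the number of $P\in S$ with $x\in\ell_P$. If $x$ is rational, then $m_x$ is the number of points of $S$ on the line with coordinates $x$. Otherwise $m_x\leq1$. A rational point $x$ is a \emph{tangent point} if $m_x=1$ and a \emph{double point} if $m_x=2$.

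For a nonzero form $F$, let $\ord_xF$ be its multiplicity at $x$. Its \emph{initial form} at $x$ is its part of lowest degree in affine coordinates centered at $x$. For coprime forms $F,G$, let $I_x(F,G)=\dim_\K\mathcal O_x/(F,G)$, where $\mathcal O_x$ is the local ring at $x$. We need the following standard facts \cite[Chapters 3 and 5]{Fulton}.

\begin{lem}\label{lem-basic}
Let $F$ and $G$ be coprime forms.
\begin{itemize}
\item[{\rm(1)}] $I_x$ is additive on products, and $\sum_xI_x(F,G)=\deg F\deg G$.
\item[{\rm(2)}] $I_x(F,G)\geq\ord_xF\,\ord_xG$, with equality if and only if the initial forms at $x$ are coprime.
\item[{\rm(3)}] If $F$ is squarefree of degree $c$, then $\sum_x\ord_xF\,(\ord_xF-1)\leq c(c-1)$.
\end{itemize}
\end{lem}

\begin{remark}\label{rem-conic}
Let $q$ be odd and let $\mathcal C$ be a conic of $\PG(2,q)$. A point off $\mathcal C$ is external or internal. An external point lies on two tangents of $\mathcal C$, on $(q-1)/2$ lines meeting $\mathcal C$ twice, and on $(q-1)/2$ lines missing $\mathcal C$. For an internal point these numbers are $0$, $(q+1)/2$ and $(q+1)/2$.
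\end{remark}

\section{Plane curves related with the Simplex codes}

Shortening the code of $S$ at $P$ gives a code whose columns are the linear forms $\ell_Q$, $Q\neq P$, restricted to $\ell_P$. Their product is $R/\ell_P$. If $X\in\ell_P$, then also $X^q=(X_0^q,X_1^q,X_2^q)\in\ell_P$, and so
\begin{equation}\label{eq-M}
X\times X^q=M_P(X)\,P\qquad\text{on }\ell_P
\end{equation}
for a nonzero form $M_P$ of degree $q+1$ on $\ell_P$. It vanishes at the $q+1$ rational points of $\ell_P$. Thus $M_P$ is the product of the columns of a $[q+1,2,q]$ simplex code. We delete this simplex code by setting
$$f_P=\frac{(R/\ell_P)|_{\ell_P}}{M_P}.$$
This is a homogeneous rational function of degree $t$ on $\ell_P$, and
\begin{equation}\label{eq-ord}
\ord_xf_P=\begin{cases}m_x-2&\text{if $x\in\ell_P$ is rational},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{lem-sign}
If $\ell_P$ and $\ell_Q$ meet in a double point, represented by $x\in\F_q^3$, then $f_P(x)=-f_Q(x)$.
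\end{lem}

\begin{proof}
Choose $y,z\in\F_q^3$ with $P=x\times y$ and $Q=x\times z$, and put $R_0=R/(\ell_P\ell_Q)$. For $X=x+\lambda y$ we have $M_P(X)=\lambda^q-\lambda$ and $\ell_Q(X)=-\lambda\det(x,y,z)$. Cancelling $\lambda$ and setting $\lambda=0$ gives $f_P(x)=\det(x,y,z)R_0(x)$. In the same way, $f_Q(x)=\det(x,z,y)R_0(x)$.
\end{proof}

For the rest of this section, let $B$ be a nonzero form of degree $b$ vanishing at all tangent points. When $\tau=0$ we may take $B=1$. Put
$$S'=\{P\in S~|~\ell_P\nmid B\},\qquad s=t+b,\qquad F_P=B|_{\ell_P}\,f_P .$$
Then $|S'|\geq|S|-b$, and we assume that $S'\neq\emptyset$. By (\ref{eq-ord}), $F_P$ has no poles. So it is a form of degree $s$ on $\ell_P$, and it is nonzero exactly when $P\in S'$. In particular $s\geq0$.

\begin{lem}\label{lem-glue}
There is a nonzero form $H$ of degree $2s$ such that $H|_{\ell_P}=F_P^2$ for all $P\in S$.
\end{lem}

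\begin{proof}
We add the lines one at a time. Suppose that a form $H_0$ of degree $2s$ has the required restrictions for all $Q$ in a subset $S_0$ of $S$, and let $P\in S\setminus S_0$. Let $x\in\ell_P$ lie on exactly $r\geq1$ of the lines $\ell_Q$ with $Q\in S_0$. We claim that $F_P^2-H_0|_{\ell_P}$ vanishes to order at least $r$ at $x$.

If $m_x=2$, then $r=1$ and the claim follows from Lemma \ref{lem-sign}. Let $m_x\geq3$. For every $\ell_Q$ through $x$, including $\ell_P$, the form $F_Q^2$ vanishes at $x$ to order at least
$$2m_x-4\geq m_x-1\geq r.$$
If $\ord_xH_0<r$, then the initial form of $H_0$ would vanish on $r$ distinct lines while having degree less than $r$. Hence $\ord_xH_0\geq r$, and the claim follows.

Put $R_0=\prod_{Q\in S_0}\ell_Q$. By the claim, $F_P^2-H_0=R_0A$ on $\ell_P$ for some form $A$, possibly zero. Then $H_0+R_0A$ has the required restrictions for $S_0\cup\{P\}$. The final form is nonzero because $S'\neq\emptyset$.
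\end{proof}

Fix such an $H$ and write
$$H=DE^2,\qquad D\text{ squarefree},\qquad d=\deg D.$$
Then $d$ is even, and $D|_{\ell_P}$ is a nonzero square for every $P\in S'$. In particular, if a smooth point of $D$ lies on $\ell_P$ with $P\in S'$, then $\ell_P$ is the tangent line of $D$ there. Therefore
\begin{equation}\label{eq-smooth}
\text{a smooth point of $D$ lies on at most one line $\ell_P$ with $P\in S'$.}
\end{equation}

\begin{lem}\label{lem-nonsquare}
If $q$ is odd and $3t+4b<q$, then $d>0$.
\end{lem}

\begin{proof}
Suppose that $H=E^2$. Then $E|_{\ell_P}=c_PF_P$ with $c_P=\pm1$ for $P\in S'$. Join $P$ and $Q$ if $\ell_P\cap\ell_Q$ is a double point at which $F_P$ does not vanish. By Lemma \ref{lem-sign}, this defines a graph on $S'$ in which adjacent vertices satisfy $c_P=-c_Q$. So the graph is bipartite.

For $P\in S'$, the line $\ell_P$ contains at most $b$ tangent points and at most $s$ zeros of $F_P$. The zeros include all its points with $m_x\geq3$. Hence every vertex has degree at least $q+1-b-s$, and
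$$q+2+t\geq|S'|\geq2(q+1-2b-t).$$
This gives $3t+4b\geq q$, a contradiction.
\end{proof}

The next inequality is the main tool of the paper.

\begin{prop}\label{prop-key}
We have $|S'|(d-2b)\leq3d(2s-1)$.
\end{prop}

\begin{proof}
Let $C$ be an irreducible factor of $D$, of degree $c$ and of multiplicity $a_C$ in $H$. We apply Lemma \ref{lem-basic} to $C$ and $H/C^{a_C}$ and obtain
\begin{align*}
\sum_x\ord_xC\,(\ord_xH-a_C)
&=\sum_x\ord_xC\,\ord_x(H/C^{a_C})+a_C\sum_x\ord_xC\,(\ord_xC-1)\\
&\leq c(2s-a_Cc)+a_Cc(c-1)\leq c(2s-1).
\end{align*}
Define
$$\beta_x=\sum_{C\mid D}\ord_xC\,(\ord_xH-a_C),\qquad
J_x=\sum_{P\in S',\ x\in\ell_P}\bigl(I_x(D,\ell_P)-2I_x(B,\ell_P)\bigr).$$
Then $\beta_x\geq0$, $\sum_x\beta_x\leq d(2s-1)$ and $\sum_xJ_x=|S'|(d-2b)$. It is enough to prove that $J_x\leq3\beta_x$ for every $x$.

Write $m=m_x$, $\mu=\ord_xH$ and $\nu=\ord_xD$. Since $\sum_{C\mid D}a_C\ord_xC\leq\mu$, we have
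\begin{equation}\label{eq-beta}
\beta_x\geq(\nu-1)\mu .
\end{equation}
For $P\in S'$ with $x\in\ell_P$, the identity $DE^2=B^2f_P^2$ on $\ell_P$ gives
\begin{equation}\label{eq-term}
I_x(D,\ell_P)-2I_x(B,\ell_P)=2\ord_xf_P-2I_x(E,\ell_P).
\end{equation}
Hence $J_x\leq0$ if $m\leq2$. Clearly $J_x\leq0$ also if $\nu=0$. So let $m\geq3$ and $\nu\geq1$. Since $2I_x(E,\ell_P)\geq\mu-\nu$, every term of $J_x$ is at most $\nu+(2m-4-\mu)$ by (\ref{eq-term}). A term is also at most $\nu$ unless $\ell_P$ divides the initial form of $D$, and this happens for at most $\nu$ lines.

{\bf Case 1:} $\mu\geq2m-4$ and $\nu\geq2$. Here $m\leq3(m-2)\leq3\mu/2$ and $\nu\leq2(\nu-1)$. By (\ref{eq-beta}),
$$J_x\leq m\nu\leq3(\nu-1)\mu\leq3\beta_x .$$

{\bf Case 2:} $\mu\geq2m-4$ and $\nu=1$. By (\ref{eq-smooth}), $J_x$ has at most one term, so $J_x\leq1$. At least two lines $\ell_Q$ through $x$ have $Q\notin S'$, and these lines divide $H$. Hence $\mu>a_C$ for the factor $C$ of $D$ through $x$, and $\beta_x\geq1$.

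{\bf Case 3:} $\mu<2m-4$. On each of the $m$ lines $\ell_Q$ through $x$, the form $H$ vanishes at $x$ to order greater than $\mu$. So all these lines divide the initial form of $H$, and $m\leq\mu$. If $\nu\leq2$, then at least $m-2$ of them divide the initial form of $E$, which gives $\mu\geq2m-4$. Hence $\nu\geq3$, and
$$J_x\leq m\nu+\nu(2m-4-\mu)\leq2\nu\mu\leq3(\nu-1)\mu\leq3\beta_x .$$
Thus $J_x\leq3\beta_x$ in all cases.
\end{proof}

\section{The nonexistence of small sets without tangents}

In this section $\tau=0$. We take $B=1$, so that $b=0$, $S'=S$ and $s=t$.

\begin{theorem}\label{thm-odd}
Let $q\geq5$ be odd. Then every nonempty set without tangents in $\PG(2,q)$ has at least $6q/5+3$ points. Consequently,
$$\frac q5+3\leq u_q-q\leq q .$$
\end{theorem}

\begin{proof}
We have to show that $t\geq q/5+1$. If $3t\geq q$, this is clear for $q\geq9$, and it holds for $q=5,7$ because $t$ is an integer. If $3t<q$, then $d>0$ by Lemma \ref{lem-nonsquare}. Dividing the inequality of Proposition \ref{prop-key} by $d$ gives $q+2+t\leq6t-3$, as required. The upper bound follows from (\ref{eq-KMM}).
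\end{proof}

\begin{example}
Table 1 compares the bounds for some values of $q$.
\begin{center}
Table 1: Bounds on $u_q$\\[2pt]
\begin{tabular}{l|cccccc}
\hline
$q$&25&27&49&81&125&243\\
\hline
lower bound (\ref{eq-BSW})&29&31&54&87&131&251\\
Theorem \ref{thm-odd}&33&36&62&101&153&295\\
upper bound (\ref{eq-KMM})&45&42&91&123&220&366\\
\hline
\end{tabular}
\end{center}
\end{example}

For even $q$ the sign carries no information, but we can differentiate $H$.

\begin{theorem}\label{thm-even}
Let $q$ be even. If a set without tangents in $\PG(2,q)$ is not of even type, then it has at least $3q/2+3$ points.
\end{theorem}

\begin{proof}
Suppose that $|S|<3q/2+3$, so that $2t\leq q$. A rational point $x$ of $\ell_P$ lies on a second line $\ell_Q$. The form $H$ is a square on each of the two corresponding subspaces of $\K^3$, and these subspaces span $\K^3$. Hence all partial derivatives of $H$ vanish at $x$. Their degree is less than $q+1$, so they vanish on every $\ell_P$. Their degree is also less than $|S|$, so they are zero. Therefore $H=E^2$, and $E|_{\ell_P}=f_P$ for all $P\in S$.

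By (\ref{eq-M}), on $\ell_P$ we have
$$\nabla R=(R/\ell_P)\,P=f_PM_P\,P=E\,(X\times X^q).$$
Both ends have degree $|S|-1$, so $\nabla R=E\,(X\times X^q)$ identically. Taking scalar products with $X$ and with $X^q$, we find that $|S|$ is even and that $\sum_{P\in S}\ell_P^{q-1}=0$. At a rational point $x$ this sum equals $|S|-m_x$ modulo $2$. Hence $m_x$ is even for every rational $x$, and $S$ is of even type.
\end{proof}

\begin{example}
Theorem \ref{thm-even} is sharp for $q=2$ and $q=4$. For $q=2$, take the complement of a point. For $q=4$, the six lines missing a hyperoval form a dual hyperoval. Adding to the hyperoval the vertices of a triangle formed by three of these lines gives a set of nine points without tangents.
\end{example}

\section{Sets with few tangents}

We keep the notation of Section 3. Since $(b+1)(b+2)/2>\tau$ for $b=\lfloor\sqrt{2\tau}\rfloor$, there is always a form $B$ of this degree. The next proposition lets us replace it by one of much smaller degree.

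\begin{prop}\label{prop-lower}
Write $H/B^2=U/V$ with coprime forms $U$ and $V$. Put $n=\deg V$, so that $n\leq2b$ and $\deg U=n+2t$.
\begin{itemize}
\item[{\rm(1)}] We have $n(|S'|-2n-4t)\leq2\tau$.
\item[{\rm(2)}] If $P\in S$ and $4\tau_P<q+1-3t-3b$, then $V$ vanishes at all tangent points of $\ell_P$.
\end{itemize}
\end{prop}

\begin{proof}
For $P\in S'$, the line $\ell_P$ divides neither $U$ nor $V$, and
\begin{equation}\label{eq-UV}
U=f_P^2V\qquad\text{on }\ell_P .
\end{equation}

(1) Let $v_x$ be the sum of $I_x(V,\ell_P)$ over all $P\in S'$, so that $\sum_xv_x=n|S'|$. We have
$$\min\{I_x(U,\ell_P),I_x(V,\ell_P)\}=\dim\mathcal O_x/(U,V,\ell_P)\leq I_x(U,V).$$
By (\ref{eq-ord}) and (\ref{eq-UV}), this shows that $v_x\leq I_x(U,V)+2$ at a tangent point, and that $v_x\leq2I_x(U,V)$ at every other point with $m_x\leq2$.

Let $m_x\geq3$, and use affine coordinates at $x$. For $\ell_P$ through $x$, let $\pi_P$ be the product of the other $m_x-1$ lines $\ell_Q$ through $x$. Since $2m_x-4\geq m_x-1$, there is $g_P\in\mathcal O_x$ with $g_P\pi_P=f_P^2$ on $\ell_P$. Then $g=\sum_Pg_P\pi_P$ restricts to $f_P^2$ on each of these lines. By (\ref{eq-UV}), $U-gV$ is divisible in $\mathcal O_x$ by the product $\pi$ of the lines $\ell_P$ through $x$ with $P\in S'$. Hence $(U,V)\subseteq(V,\pi)$, and $v_x=I_x(V,\pi)\leq I_x(U,V)$.

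Summing over all $x$ gives $n|S'|\leq2\tau+2n(n+2t)$.

(2) Write $f_P=N/T$ in lowest terms. Then $\deg T=\tau_P$ and $\deg N=t+\tau_P$. So $\ell_P$ contains at least $q+1-t-2\tau_P$ double points. At all but at most $b$ of them, the second line $\ell_Q$ has $Q\in S'$. By Lemma \ref{lem-sign} and (\ref{eq-UV}), the form $UT^2-VN^2$ on $\ell_P$ vanishes at these points. Its degree satisfies
$$n+2t+2\tau_P\leq2b+2t+2\tau_P<q+1-t-2\tau_P-b,$$
so it is zero. Hence $V$ vanishes at the zeros of $T$.
\end{proof}

\begin{lem}\label{lem-conic}
Let $q$ be odd and $d>0$. If $|S'|>d^4$, then either $S'$ lies on a conic of $\PG(2,q)$, or the lines $\ell_P$ with $P\in S'$ are concurrent.
\end{lem}

\begin{proof}
Choose affine coordinates $y,z$ over $\K$ in which every $\ell_P$ with $P\in S'$ has the form $z=\alpha y+\beta$ and does not meet $D$ at infinity. Write
$$D(y,\alpha y+\beta)=\sum_{i=0}^da_i(\alpha,\beta)y^{d-i},\qquad
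\Bigl(1+\sum_{i=1}^d\frac{a_i}{a_0}u^i\Bigr)^{1/2}=1+\sum_{j\geq1}\gamma_ju^j .$$
Since $\deg a_i\leq d$, each $a_0^j\gamma_j$ is a polynomial in $\alpha,\beta$ of degree at most $jd$. When $a_0\neq0$, the restriction of $D$ is a square if and only if $\gamma_j=0$ for $d/2<j\leq d$. By B\'ezout's theorem, polynomials of degree at most $d^2$ in two variables have at most $d^4$ isolated common zeros. Hence these $\gamma_j$ vanish on an irreducible curve of the $(\alpha,\beta)$-plane on which $a_0$ is not identically zero.

Let $L=\K(\alpha,\beta)$ be the function field of this curve, and put $\ell=z-\alpha y-\beta$. Then
$$D=a_0\sigma^2+\ell A,$$
where $A\in L[y,z]$ and $\sigma\in L[y]$ is monic of degree $d/2$. Take a nonzero $\K$-derivation of $L$, denoted by a prime and applied to coefficients. Then $D'=0$, while $\ell'=-\alpha'y-\beta'$ is nonzero because $\alpha$ and $\beta$ generate $L$. Differentiating the identity and restricting it to $\ell$ shows that $\sigma$ divides $\ell'\cdot A|_\ell$.

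If $\sigma$ and $A|_\ell$ are coprime, then $\sigma$ divides $\ell'$, and $d=2$. Otherwise they have a common zero $x$ on $\ell$. Any such zero is a singular point of $D$. Since $D$ is squarefree, it has coordinates in $\K$, and so it is a zero of $\ell'$ as well. Hence every zero of $\sigma$ on $\ell$ is a zero of $\ell'$, and therefore equals $x$. Thus $I_x(D,\ell)=d$. The line $\ell$ is not defined over $\K$, so it does not divide the initial form of $D$ at $x$. It follows that $\ord_xD=d$.

In both cases, $D$ is a conic or a union of $d\geq2$ distinct concurrent lines. For concurrent lines, every line on which $D$ is a nonzero square passes through their common point. For a conic, all $\ell_P$ with $P\in S'$ are tangent to it, so $S'$ lies on the dual conic. This conic has at least five rational points and is therefore defined over $\F_q$.
\end{proof}

\begin{theorem}\label{thm-stab}
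For every $\varepsilon>0$, the following holds for all sufficiently large odd $q$. If $|S|\leq(6/5-\varepsilon)q$ and $\tau\leq\varepsilon q^{5/4}/30$, then all but at most $15\tau/q$ points of $S$ lie on a conic.
\end{theorem}

\begin{proof}
Every point of $S$ lies on at least $q+2-|S|$ tangents. If $|S|\leq q/2$, this gives $|S|\leq2\tau/q$, and there is nothing to prove. So let $|S|>q/2$. Note that $t\leq(1/5-\varepsilon)q$.

First take $B$ of degree $b=\lfloor\sqrt{2\tau}\rfloor=o(q)$. For large $q$, we have $S'\neq\emptyset$ and
$$|S'|-2n-4t\geq q+2-3t-5b\geq2q/5,\qquad q+1-3t-3b\geq2q/5 .$$
By Proposition \ref{prop-lower}, $n\leq5\tau/q$, and $V$ vanishes at all tangent points of the lines $\ell_P$ with $\tau_P<q/10$. There are at most $10\tau/q$ other points $P\in S$. Multiplying $V$ by their lines gives a form of degree at most $15\tau/q$ that vanishes at all tangent points.

Now start again with this form as $B$, so that $b\leq15\tau/q\leq\varepsilon q^{1/4}/2$. For large $q$, we have $|S'|>q/4$, $3t+4b<q$ and
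$$|S'|-6s\geq q+2-5t-7b\geq4\varepsilon q .$$
Lemma \ref{lem-nonsquare} gives $d>0$, and Proposition \ref{prop-key} gives $d(|S'|-6s)\leq2b|S'|$. Hence $d\leq b/\varepsilon\leq q^{1/4}/2$, and $d^4<|S'|$.

If the lines $\ell_P$ with $P\in S'$ were concurrent, then $F_P$ would have a zero of order at least $|S'|-2$. This would give $|S'|\leq s+2$, contrary to $|S'|>6s$ and $|S'|>q/4$. By Lemma \ref{lem-conic}, $S'$ lies on a conic. Finally, $|S\setminus S'|\leq b\leq15\tau/q$.
\end{proof}

A \emph{semioval} is a nonempty set with exactly one tangent at each of its points. Csajb\'ok \cite{Cs} excluded semiovals of size $q+3$ for $q>5$ and $p\neq3$. For large odd $q$ we can exclude an interval of sizes of linear length.

\begin{cor}
Let $\varepsilon>0$, and let $q$ be odd and sufficiently large. Then every semioval of $\PG(2,q)$ with at most $(6/5-\varepsilon)q$ points is a conic.
\end{cor}

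\begin{proof}
Here $\tau=|S|$, so all but at most $18$ points of $S$ lie on a conic $\mathcal C$. By Remark \ref{rem-conic}, a point of $S\setminus\mathcal C$ would lie on at least $(q-1)/2-17>1$ tangents. Hence $S\subseteq\mathcal C$. Each point of $S$ then lies on $q+2-|S|$ tangents, so $S=\mathcal C$.
\end{proof}

\begin{example}
The constant $6/5$ in Theorem \ref{thm-stab} cannot be replaced by one larger than $3/2$, as the following well-known semioval shows. Take the points $(0,1,-a)$, $(-a,0,1)$ and $(1,-a,0)$, where $a$ runs over the nonsquares of $\F_q$ and $q\geq5$. Three points on different sides of the coordinate triangle are collinear only if the product of their parameters is $1$, which is impossible. So the only tangent at each point is the line to the opposite vertex. This set has $3(q-1)/2$ points, and at most six of them lie on any conic.
\end{example}

\section{The nonexistence of sets of size $q+2$ with fewer than $2q-2$ odd secants}

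When $t=0$, the forms $U$ and $V$ have very small degree, and the argument can be made explicit.

\begin{prop}\label{prop-near}
Let $q>400$ be odd. If $|S|=q+2$ and $\tau<2q$, then fewer than $2\sqrt q$ points of $S$ lie outside some conic.
\end{prop}

\begin{proof}
Take $B$ of degree $b=\lfloor\sqrt{2\tau}\rfloor<2\sqrt q$. Then $n<4\sqrt q$, and Proposition \ref{prop-lower} gives
$$n(q-2\sqrt q-2n)<4q .$$
The left side is concave in $n$, and it exceeds $4q$ at $n=5$ and at $n=4\sqrt q$. Hence $\deg U=\deg V=n\leq4$. By (\ref{eq-ord}) and (\ref{eq-UV}), every point $x$ on a line $\ell_P$ with $P\in S'$ satisfies $2m_x-4\leq4$, that is,
\begin{equation}\label{eq-four}
m_x\leq4 .
\end{equation}
Since $4b<q$, we have $d>0$. Also $D$ divides $UV$, so $d\leq8$.

Suppose that $D$ and $U$ have a common irreducible factor $C$. For each $P\in S'$, choose a point $x\in C\cap\ell_P$. By (\ref{eq-UV}), either $V(x)=0$ or $m_x\geq3$. By (\ref{eq-smooth}), at least one of the following holds.
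\begin{itemize}
\item[(i)] $x$ is a common zero of $U$ and $V$. There are at most $16$ such points.
\item[(ii)] $x$ is a singular point of $D$. There are at most $28$ such points.
\item[(iii)] $x$ lies on exactly one line $\ell_P$ with $P\in S'$, and on a line $\ell_Q\neq C$ with $Q\notin S'$. There are at most $4b$ such points on $C$.
\end{itemize}
With (\ref{eq-four}) we get $q+2-b\leq|S'|\leq4\cdot44+4b$. Thus $q<174+10\sqrt q$, which is false for $q>400$.

Therefore $D$ divides $V$, and $d^4\leq256<|S'|$. By (\ref{eq-four}), the lines $\ell_P$ with $P\in S'$ are not concurrent. So $S'$ lies on a conic by Lemma \ref{lem-conic}, and $|S\setminus S'|\leq b$.
\end{proof}

\begin{theorem}\label{thm-BBFT}
Let $q>400$ be odd. Then every set of $q+2$ points in $\PG(2,q)$ has at least $2q-2$ odd secants. Equality holds if and only if the set is a conic together with an external point.
\end{theorem}

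\begin{proof}
Suppose that $S$ has at most $2q-2$ odd secants. Then $\tau\leq2q-2$. By Proposition \ref{prop-near}, there is a conic $\mathcal C$ such that $r=|S\setminus\mathcal C|$ satisfies $1\leq r<2\sqrt q$. We count with Remark \ref{rem-conic}.

Each point of $S\setminus\mathcal C$ lies on at least $(q-1)/2-(r-1)$ tangents of $S$ that miss $\mathcal C$. Of the tangents of $\mathcal C$ at the $q+2-r$ points of $S\cap\mathcal C$, at most $2r$ contain a second point of $S$. Hence
\begin{equation}\label{eq-count}
\tau\geq r\Bigl(\frac{q+1}2-r\Bigr)+q+2-3r .
\end{equation}

{\bf Case 1:} $r\geq3$. The right side of (\ref{eq-count}) is concave in $r$, and it exceeds $2q$ at $r=3$ and at $r=2\sqrt q$. This is a contradiction.

{\bf Case 2:} $r=2$. Now $\tau\geq2q-7$, and exactly one point of $\mathcal C$ is not in $S$. A point of $S\setminus\mathcal C$ lies on at least $(q-1)/2$ lines meeting $\mathcal C$ twice. All but at most two of them contain exactly three points of $S$. So there are at least $2q-7+(q-5)/2>2q-2$ odd secants, a contradiction.

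{\bf Case 3:} $r=1$. Then $S=\mathcal C\cup\{P\}$. The odd secants are the tangents of $\mathcal C$ not through $P$, and the lines through $P$ that are not tangent to $\mathcal C$. Their number is $2q+2$ if $P$ is internal and $2q-2$ if $P$ is external.
\end{proof}

\section{Conclusion}

We have deleted a simplex code from each shortened code of a planar point set and glued the squares of the remainders into one curve. Counting the singularities of this curve shows that $u_q-q$ has order exactly $q$ for odd $q$. The same curve yields a linear bound for even $q$, a stability theorem for conics, and the conjecture of Balister, Bollob\'as, F\"uredi and Thompson for all odd $q>400$.

We have not determined $u_q$ exactly. The best constant in Theorem \ref{thm-odd} lies between $6/5$ and $3/2$, and it is natural to ask whether $u_q\geq3(q+1)/2$ for all odd $q$. By (\ref{eq-KMM}), this would be sharp in characteristic $3$. Our proof of Conjecture \ref{conj-1} does not cover the finitely many odd $q<400$.

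\end{document}
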